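# An elementary proof of the classification of connected Lie groups with property RD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterji, Pittet and Saloff-Coste proved that a connected Lie group has property RD if and only if its Lie algebra is the product of a semisimple algebra and an algebra of type R. We give a short proof from textbook facts. It uses no heat kernel estimates, spherical functions or distortion theorems. In particular, we deduce property RD for semisimple groups from the Iwasawa decomposition and the central limit theorem.

## 1. Introduction

Let $G$ be a connected real Lie group with a left Haar measure $E\mapsto|E|$, and let $U$ be a compact symmetric neighbourhood of $1$. Write $\|f\|_{\rm op}$ for the norm of $\xi\mapsto f*\xi$ on $L^2(G)$. The symbol $\operatorname{poly}(r)$ stands for an expression $Cr^D$. Its constants may change from line to line, but do not depend on $r$ or on the function being estimated.

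The group $G$ has **property RD** if
$$\|f\|_{\rm op}\le \operatorname{poly}(r)\,\|f\|_2$$
for all integers $r\ge1$ and all $f\in L^2(G)$ vanishing outside $U^r$. It has **polynomial growth** if $|U^r|\le\operatorname{poly}(r)$. Neither property depends on $U$, since every compact set lies in a power of $U$. A Lie algebra is of **type R** if every $\operatorname{ad}Y$ has all its eigenvalues in $i\mathbb R$. We count the zero algebra and the trivial group as semisimple.

**Theorem 1** (Chatterji–Pittet–Saloff-Coste [CPS]). *For a connected Lie group $G$, the following are equivalent.*

* (a) *$G$ has property RD.*
* (b) *The Lie algebra of $G$ is a direct product $\mathfrak s\times\mathfrak q$, with $\mathfrak s$ semisimple and $\mathfrak q$ of type R.*
* (c) *The universal cover of $G$ is a direct product $\widetilde S\times\widetilde Q$, with $\widetilde S$ semisimple and $\widetilde Q$ of polynomial growth.*

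### Previous proofs

The case of semisimple groups with finite centre goes back to Herz [He]. The equivalence of (b) and (c) is due to Guivarc'h [Gu] and Jenkins [Je]. Two parts of the proof in [CPS] have since been improved. Boyer [Bo] gave a short proof of Herz's theorem, and Garncarek [Ga] proved a general theorem on RD for extensions. Both [CPS] and [Bo] rely on Harish-Chandra's estimate [HC] for the basic spherical function on the positive Weyl chamber,
$$\Xi(\exp Y)\le C(1+|Y|)^d e^{-\rho(Y)}.$$
The simplest complete proof I know of in the literature is that of [CPS] with these two improvements.

### What is new

The contribution is a proof of the whole of Theorem 1 that removes the substantial outside input from each of its three main steps.

| Step | Previous input | Replacement |
|---|---|---|
| (a)⇒(b) | Varopoulos's B/NB classification and his $\exp(-cn^{1/3})$ bound for convolution powers on B-groups [V2] | Counting points on a one-parameter subgroup (§3) |
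| Semisimple groups with finite centre | Harish-Chandra's estimate and the polar integration formula | Cauchy–Schwarz and a Euclidean random walk (§5) |
| The rest of (c)⇒(a) | Varopoulos's distortion theorem [V3], a bi-Lipschitz comparison of metrics, and an extension theorem | One elementary proposition, applied twice (§6) |

To my knowledge, the argument of §5 and this route to Theorem 1 are new. Unlike Harish-Chandra's estimate, §5 does not give an explicit exponent in the RD inequality; Theorem 1 does not assert one.

Several ingredients have known origins, and all are proved below.

* Proposition 2 is a relative form of Jolissaint's theorem that an amenable group with RD has polynomial growth [Jo]. Its first part is essentially a case of [Ga]. See [CZ] for related statements about discrete groups.
* Exponential distortion, used in §3, is the familiar obstruction to RD for discrete groups [Jo].
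* Lemma 3 is due to Guivarc'h and Jenkins.
* The averaging in §5 is Herz's majorization principle. The transfer of radial functions to $NA$ is also used in [CPS].
* Confining a random walk to a cone to control its nilpotent coordinate is an idea from Varopoulos's lower bounds for return probabilities [V1, V2].

### Background and conventions

We use basic Lie theory, including the Levi and Iwasawa decompositions and Weyl's compactness theorem [Kn]. We also use basic facts on Haar measure, the amenability of solvable groups [BHV], the central limit theorem and Kolmogorov's maximal inequality.

Since $|f*\xi|\le|f|*|\xi|$, we take all functions being convolved to be nonnegative and Borel. On a unimodular group, left and right convolution by $f$ have the same norm, as one sees by applying $x\mapsto x^{-1}$ and taking adjoints.

Defining RD by right convolution, as is also done in [CPS], gives the same property, because either version forces the modular function $\Delta$ to be trivial [JS]. Indeed, replacing $f$ by $f*\delta_g$ preserves the left convolution norm and multiplies $\|f\|_2$ by $\Delta(g)^{-1/2}$. Replacing $f$ by $\delta_g*f$ preserves $\|f\|_2$ and multiplies the right convolution norm by $\Delta(g)^{-1/2}$. Now let $g$ run through the positive and negative powers of one element.

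## 2. Normal subgroups

**Proposition 2.** *Let $H$ be a closed normal subgroup of a connected Lie group $G$, and let $v(r)$ be the left Haar measure, in $H$, of $H\cap U^r$.*

1. *If $G/H$ has RD and $v(r)\le\operatorname{poly}(r)$, then $G$ has RD.*
2. *If $G$ has RD and $H$ is amenable, then $G/H$ has RD and $v(r)\le\operatorname{poly}(r)$.*

*Proof.* Let $p:G\to G/H$ be the projection. Put $\bar f(xH)=\int_Hf(xh)\,dh$, and normalize Haar measures so that $\int_{G/H}\bar f=\int_Gf$. We first prove the standard fact that, for $0\le f\in L^1(G)$,
$$\|f\|_{\rm op}\le\|\bar f\|_{\rm op},\quad\text{with equality if $H$ is amenable.}\tag{1}$$

For $\xi\in L^2(G)$ put $\xi'(xH)=(\int_H\xi(xh)^2dh)^{1/2}$. Then $\|\xi'\|_2=\|\xi\|_2$, and Minkowski's inequality gives $(f*\xi)'\le\bar f*\xi'$. This proves the inequality.

If $H$ is amenable, there is a sequence of unit vectors $\eta_i\ge0$ in $L^2(H)$ with $\langle\eta_i(h\,\cdot),\eta_i\rangle\to1$ for every $h\in H$. Choose a Borel section $\sigma$ of $p$, and write $y^{-1}\sigma(q)=\sigma(y^{-1}q)c(y,q)$ with $c(y,q)\in H$. The formula $(T_i\zeta)(\sigma(q)h)=\zeta(q)\eta_i(h)$ defines isometries $T_i:L^2(G/H)\to L^2(G)$, and
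$$\langle f*T_i\zeta,T_i\omega\rangle=\int_G\int_{G/H}f(y)\,\zeta(y^{-1}q)\,\omega(q)\,\langle\eta_i(c(y,q)\,\cdot),\eta_i\rangle\,dq\,dy .$$
By dominated convergence this tends to $\langle\bar f*\zeta,\omega\rangle$, which proves equality in (1).

*Part 1.* Let $f$ vanish outside $U^r$. Then $\bar f$ vanishes outside $p(U)^r$. For $x\in U^r$, the function $h\mapsto f(xh)$ vanishes outside $H\cap U^{2r}$. Cauchy–Schwarz therefore gives $\|\bar f\|_2^2\le v(2r)\|f\|_2^2$. Now apply (1) and RD for $G/H$.

*Part 2.* Let $\varphi\in L^2(G/H)$ vanish outside $p(U)^r$. The function $w(xH)=\int_H1_{U^{2r}}(xh)\,dh$ is at least $v(r)$ on $p(U)^r$. Put
$$f=1_{U^{2r}}\cdot\big((\varphi/w)\circ p\big),$$
with $0/0=0$. Then $\bar f=\varphi$ and $\|f\|_2^2=\int\varphi^2/w\le\|\varphi\|_2^2/v(r)$. By (1) and RD for $G$,
$$\|\varphi\|_{\rm op}=\|f\|_{\rm op}\le\operatorname{poly}(r)\,v(r)^{-1/2}\,\|\varphi\|_2 .$$
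Since $v(r)\ge v(1)>0$, the quotient has RD. Taking $\varphi=1_{p(U)}$ for every $r$ gives $v(r)\le\operatorname{poly}(r)$. ∎

## 3. Proof of (a)⇒(b)

Suppose that $G$ has RD. Let $R$ be its solvable radical, with Lie algebra $\mathfrak r\subset\mathfrak g$. It is closed, normal and amenable. By Proposition 2, the Haar measure $v(r)$ of $R\cap U^r$ in $R$ is polynomially bounded.

**Claim.** *For every $Y\in\mathfrak g$, the eigenvalues of $\operatorname{ad}Y$ on $\mathfrak r$ lie in $i\mathbb R$.*

Suppose not. After multiplying $Y$ by a real scalar, some eigenvalue has real part $1$. Then $\mathfrak r$ contains an invariant line or plane $E$ on which $e^{t\operatorname{ad}Y}$ is $e^t$ times an isometry of a suitable norm. Since $\operatorname{ad}Y$ is injective on $E$, the operator norm $\|\operatorname{ad}X\|$ on $\mathfrak g$ also defines a norm on $E$.

Fix $0\ne X\in E$ and put $X_t=e^{t\operatorname{ad}Y}X$. Then
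$$C^{-1}e^t\le\|\operatorname{ad}X_t\|\le Ce^t\qquad(t\in\mathbb R).$$
The operators $\operatorname{ad}X_t$ are conjugate to one another and tend to $0$ as $t\to-\infty$. Hence they are nilpotent.

Whenever $\operatorname{ad}X'$ is nilpotent, we have
$$\operatorname{ad}X'=-\sum_{k=1}^{\dim\mathfrak g}\frac{(I-\operatorname{Ad}(\exp X'))^k}{k}.$$
So there is an open neighbourhood $O\subset U$ of $1$ in $R$ such that
$$\operatorname{ad}X'\text{ nilpotent and }\exp X'\in OO^{-1}\quad\Longrightarrow\quad\|\operatorname{ad}X'\|<1.\tag{2}$$

For an integer $n\ge1$, put $T=\|\operatorname{ad}X_n\|$ and consider the points
$$x_j=\exp(jX_n/T)=\exp(nY)\exp(jX/T)\exp(-nY),\qquad j=0,1,\dots,\lfloor T\rfloor .$$
They lie in $R\cap U^{C'n}$ for an integer $C'$ independent of $n$. By (2), the sets $x_jO$ are pairwise disjoint. Thus $v(C'n+1)\ge T|O|\ge C^{-1}e^n|O|$, where $|O|>0$ is measured in $R$. This contradicts the polynomial bound and proves the claim.

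Take a Levi decomposition $\mathfrak g=\mathfrak l\ltimes\mathfrak r$, and let $\mathfrak s$ be the kernel of the action of $\mathfrak l$ on $\mathfrak r$. As $\mathfrak l$ is semisimple, $\mathfrak l=\mathfrak s\times\mathfrak c$ for an ideal $\mathfrak c$. Therefore
$$\mathfrak g=\mathfrak s\times\mathfrak q,\qquad\text{where }\mathfrak q=\mathfrak c\ltimes\mathfrak r .$$
The algebra $\mathfrak c$ embeds in $\mathfrak{gl}(\mathfrak r)$. So for $Y\in\mathfrak c$, the eigenvalues of $\operatorname{ad}Y$ on $\mathfrak c$ are differences of its eigenvalues on $\mathfrak r$, and are imaginary. Every element of $\mathfrak q$ thus acts with imaginary eigenvalues on both $\mathfrak r$ and $\mathfrak q/\mathfrak r\cong\mathfrak c$. Hence $\mathfrak q$ is of type R. ∎

## 4. Proof of (b)⇒(c)

The decomposition in (b) integrates to a decomposition of the universal cover. It remains to prove the following lemma.

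**Lemma 3** (Guivarc'h, Jenkins). *A connected, simply connected Lie group $Q$ whose Lie algebra is of type R has polynomial growth.*

*Proof.* In any group,
$$x_1y_1\cdots x_ry_r=(l_0x_1l_0^{-1})\cdots(l_{r-1}x_rl_{r-1}^{-1})\;l_r,\qquad l_j=y_1\cdots y_j,\quad l_0=1.\tag{3}$$

Consider a semidirect product $M\rtimes L$ of connected Lie groups of polynomial growth. Let $W$ be a compact symmetric neighbourhood of $1$ in $L$. Suppose that $\|\operatorname{Ad}(l)|_{\mathfrak m}\|\le k_r$ for $l\in W^r$, with integers $k_r\le\operatorname{poly}(r)$. We show that $M\rtimes L$ has polynomial growth.

Let $V$ be the exponential of the closed unit ball of $\mathfrak m$. Then $lVl^{-1}\subset V^{k_r}$ for $l\in W^r$, so (3) gives $(VW)^r\subset V^{rk_r}W^r$. In the coordinates $(x,l)\mapsto xl$, the product of right Haar measures is a right Haar measure. Hence $(VW)^r$ has polynomially bounded right Haar measure. This suffices, since inversion exchanges left and right Haar measure and preserves symmetric sets.

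Note that subalgebras of an algebra of type R are of type R. If $Q$ is solvable and nontrivial, then $Q=M\rtimes\mathbb R$ with $M$ simply connected. Here $\mathbb R$ acts on $\mathfrak m$ by $e^{t\operatorname{ad}Y}$ for some $Y$, and this is polynomially bounded in $t$ by the Jordan normal form. The solvable case follows by induction on the dimension.

In general, $Q=M\rtimes L$ with $M$ solvable and simply connected, and $L$ semisimple. The Killing form of $\mathfrak l$ is nondegenerate and satisfies $\operatorname{tr}((\operatorname{ad}Y)^2)\le0$, so it is negative definite. By Weyl's theorem $L$ is compact, and the argument above applies with constant $k_r$. ∎

## 5. Semisimple groups with finite centre

We need to know that a centred random walk can go deep into a cone, never straying far outside it, at only a polynomial cost in probability.

**Lemma 4.** *Let $\beta$ be the maximum of finitely many linear forms on a Euclidean space, and assume that $\beta$ takes a negative value. Let $Z_0=0,Z_1,\dots$ be a random walk whose steps are independent, identically distributed, bounded and centred, with nondegenerate covariance. There is $b\ge0$ such that, for every $t\ge1$, some integer $1\le m\le\operatorname{poly}(t)$ satisfies*
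$$\mathbb P\big(\beta(Z_j)\le b\text{ for all }j\le m,\ \text{ and }\ \beta(Z_m)\le-t\big)\ge\frac1{\operatorname{poly}(t)} .$$

*Proof.* The function $\beta$ is subadditive, positively homogeneous and Lipschitz, and the open set $\{\beta<-1\}$ is nonempty. By the central limit theorem there are $\varepsilon>0$ and $k_0\ge0$ such that
$$\mathbb P\big(\beta(Z_{4^k})\le-2^k\big)\ge2\varepsilon\qquad(k\ge k_0).$$
By Kolmogorov's inequality there is an integer $M\ge1$ such that
$$\mathbb P\Big(\max_{j\le4^k}\beta(Z_j)>M2^k\Big)\le\varepsilon\qquad(k\ge0).$$
Call a block of $4^k$ consecutive steps *successful* if $\beta\le M2^k$ on all its partial sums and $\beta\le-2^k$ on its total sum. For $k\ge k_0$ this has probability at least $\varepsilon$.

Put $l=k_0+\lceil\log_2t\rceil$. Take $2M$ blocks of length $4^k$ for each $k=k_0,\dots,l$ in turn. The total length is $m=O(t^2)$. By independence, all the blocks are successful with probability at least $\varepsilon^{2M(l-k_0+1)}\ge1/\operatorname{poly}(t)$.

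Suppose they are. By subadditivity, $\beta(Z_j)\le b:=M2^{k_0}$ during the blocks of length $4^{k_0}$. At the end of the last block of length $4^k$, and at the end of every later block, $\beta(Z_j)\le-M2^{k+1}$. Hence $\beta(Z_j)\le0$ throughout the blocks of length $4^{k+1}$. Finally, $\beta(Z_m)\le-M2^{l+1}\le-t$. ∎

**Proposition 5** (Herz). *A connected semisimple Lie group $G$ with finite centre has RD.*

The idea is as follows. The norm $\|f\|_{\rm op}$ is at most the mass of a measure on $NA$ attached to $f$. Convolving with a suitable random walk does not increase the $L^2$ norm, and it moves a fraction $1/\operatorname{poly}(r)$ of this mass into a set of polynomial volume. On that set we apply Cauchy–Schwarz.

*Proof.* If $G$ is compact, then $\|f\|_{\rm op}\le\|f\|_1\le|G|^{1/2}\|f\|_2$. Otherwise let $G=NAK$ be an Iwasawa decomposition, and put $P=NA=N\rtimes A$. We use these standard facts [Kn, Chapters VI and VIII].

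* $G$ is unimodular, $K$ is compact, and multiplication $P\times K\to G$ is a diffeomorphism. Haar measure on $G$ is $ds\,dk$, where $ds$ is a left Haar measure on $P$ and $dk$ is the Haar probability measure on $K$.
* $A$ is abelian, $N$ is nilpotent, and their exponential maps are diffeomorphisms.
* The algebra $\mathfrak n$ is the sum of the root spaces of the positive restricted roots $\alpha$. Put $\beta(Y)=\max_{\alpha>0}\alpha(Y)$ for $Y\in\mathfrak a$. Then $\beta<0$ on the open negative Weyl chamber. For a Euclidean norm making the root spaces orthogonal, $\|\operatorname{Ad}(\exp Y)|_{\mathfrak n}\|=e^{\beta(Y)}$.

Let $\nu$ be the right Haar measure on $P$ obtained from $ds$ by inversion. In the coordinates $s=n\exp Y$ it is $dn\,dY$, suitably normalized. Also $d\nu=\chi^2\,ds$, where $\chi=\Delta_P^{-1/2}$ is a positive character of $P$. The measure $\chi\,ds$ is invariant under inversion.

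Choose $U$ with $KUK=U$, and put $\Omega=U\cap P$. From $U=\Omega K$ and $KU=U$ we get $U^r=\Omega^rK$. Hence $U^r\cap P=\Omega^r$.

Call a function on $G$ *radial* if it is invariant under $K$ on both sides. For radial $f\ge0$, define a measure on $P$ and its mass by
$$d\mu_f=f\chi\,ds,\qquad\tau(f)=\mu_f(P).$$
Since Haar measure is $ds\,dk$, restricting radial functions to $P$ preserves $L^2$ norms and convolutions. Since $\chi$ is a character, it follows that
$$\mu_{f*g}=\mu_f*\mu_g\qquad(f,g\text{ radial}).\tag{4}$$

**Step 1: reduction to radial functions.** For $f\ge0$ in $L^2(G)$ vanishing outside $U^r$, put
$$f^\natural(x)=\Big(\int_K\int_Kf(kxk')^2\,dk\,dk'\Big)^{1/2}.$$
This function is radial, vanishes outside $U^r$, and has the same $L^2$ norm as $f$. We claim that
$$\|f\|_{\rm op}\le\tau(f^\natural).\tag{5}$$

For $\xi\in L^2(G)$ and $s\in P$, put $\xi'(s)=(\int_K\xi(sk)^2dk)^{1/2}$, so that $\|\xi'\|_{L^2(P)}=\|\xi\|_2$. We have
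$$(\xi*f)(sk)=\int_P\int_K\xi(tl)\,f(l^{-1}t^{-1}sk)\,dl\,dt .$$
Cauchy–Schwarz in $l$, followed by Minkowski's inequality in $L^2(dk)$, gives
$$(\xi*f)'(s)\le\int_P\xi'(t)f^\natural(t^{-1}s)\,dt=\int_P\xi'(st^{-1})f^\natural(t)\chi(t)^2\,dt .$$
The function $s\mapsto\xi'(st^{-1})$ has $L^2$ norm $\chi(t)^{-1}\|\xi\|_2$. Hence $\|\xi*f\|_2\le\tau(f^\natural)\|\xi\|_2$. As $G$ is unimodular, this proves (5).

It now suffices to show that
$$\tau(f)\le\operatorname{poly}(r)\|f\|_2\quad\text{for radial $f\ge0$ vanishing outside $U^r$.}\tag{6}$$

**Step 2: a random walk and a set of polynomial volume.** Let $u=1_U/\tau(1_U)$. By (5), $\|u\|_{\rm op}\le1$. The measure $\mu_u$ is a probability measure on $\Omega$ and is invariant under inversion.

Let $\pi:P\to\mathfrak a$ be the homomorphism $n\exp Y\mapsto Y$. The image of $\mu_u$ under $\pi$ is symmetric, compactly supported and absolutely continuous. So Lemma 4 applies to $Z_j=\pi(s_1\cdots s_j)$, where the $s_i$ are independent with law $\mu_u$. Let $b$ be the constant it provides, and define the compact sets
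$$E_m=\{x_1\cdots x_m:\ x_i\in\Omega,\ \ \beta(\pi(x_1\cdots x_j))\le b\text{ for all }j\le m\}.$$
We claim that
$$\nu(E_m)\le\operatorname{poly}(m).\tag{7}$$

For a product as in the definition, write $x_j=n_ja_j$ with $n_j\in N$, $a_j\in A$, and put $l_j=a_1\cdots a_j$. The $n_j$ lie in a fixed compact set, and $\|\operatorname{Ad}(l_{j-1})|_{\mathfrak n}\|\le e^b$. So all the elements $l_{j-1}n_jl_{j-1}^{-1}$ lie in one compact set $V\subset N$, independent of $m$. By (3),
$$E_m\subset V^m\exp\{Y\in\mathfrak a:|Y|\le Cm\}.$$
The nilpotent group $N$ has polynomial growth by Lemma 3, and $d\nu=dn\,dY$. This proves (7).

**Step 3: proof of (6).** Fix $c\ge1$ with $\beta\circ\pi\le c$ on $\Omega$. Given $r$, apply Lemma 4 with $t=cr$ to obtain $m\le\operatorname{poly}(r)$. On the event in that lemma, $\beta(Z_m)\le-cr$, so $r$ further steps taken in $\Omega$ cannot raise $\beta$ above $0$. Thus, with probability at least $1/\operatorname{poly}(r)$,
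$$s_1\cdots s_m\,\Omega^r\subset E_{m+r}.$$

Let $f$ be as in (6), and put $F=u^{*m}*f$. Then $\|F\|_2\le\|f\|_2$, because $\|u\|_{\rm op}\le1$. The measure $\mu_f$ has mass $\tau(f)$ and is carried by $\Omega^r$. Using (4), Cauchy–Schwarz and (7), we obtain
$$\frac{\tau(f)}{\operatorname{poly}(r)}\le(\mu_u^{*m}*\mu_f)(E_{m+r})=\int_{E_{m+r}}F\chi\,ds\le\|F\|_2\;\nu(E_{m+r})^{1/2}\le\operatorname{poly}(r)\,\|f\|_2 .$$
This proves (6). ∎

## 6. Proof of (c)⇒(a)

Let $\widetilde G=\widetilde S\times\widetilde Q$ be as in (c). Choose compact symmetric neighbourhoods $U_1$ and $U_2$ of $1$ in the two factors. Let $\Lambda$ be the centre of $\widetilde S$. It is discrete, and $\widetilde S/\Lambda$ has trivial centre. We first show that
$$\#(\Lambda\cap U_1^r)\le\operatorname{poly}(r).\tag{8}$$

Take the Iwasawa decomposition $\widetilde S=P\widetilde K$, with $P=NA$. Here $\Lambda\subset\widetilde K$, the quotient $\widetilde K/\Lambda$ is compact, and multiplication $P\times\widetilde K\to\widetilde S$ is a diffeomorphism [Kn, Theorems 6.31 and 6.46]. So $\widetilde K$ is simply connected. Its Lie algebra is that of a compact group, hence of type R. By Lemma 3, $\widetilde K$ has polynomial growth.

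Define $\kappa:\widetilde S\to\widetilde K$ by $\kappa(sk)=k$. The set
$$W=\{\kappa(kxk^{-1}):k\in\widetilde K,\ x\in U_1\}$$
is compact, because conjugation factors through $\widetilde K/\Lambda$. For $g=sk$ and $x\in U_1$,
$$\kappa(gx)=\kappa(kxk^{-1})\,k\in W\kappa(g).$$
By induction $\kappa(U_1^r)\subset W^r$, and in particular $\Lambda\cap U_1^r\subset W^r$. Choose a compact neighbourhood $O$ of $1$ in $\widetilde K$ whose $\Lambda$-translates are disjoint. Then $\#(\Lambda\cap U_1^r)\,|O|\le|W^rO|\le\operatorname{poly}(r)$, which proves (8).

Now apply Proposition 2(1) to $H=\Lambda\times\widetilde Q$ in $\widetilde G$, with $U=U_1\times U_2$. The quotient $\widetilde S/\Lambda$ has RD by Proposition 5, and
$$v(r)=\#(\Lambda\cap U_1^r)\,|U_2^r|\le\operatorname{poly}(r).$$
So $\widetilde G$ has RD.

Finally, $G=\widetilde G/\Gamma$ for a discrete central subgroup $\Gamma$. This subgroup is abelian, hence amenable, so $G$ has RD by Proposition 2(2). This completes the proof of Theorem 1. ∎

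## References

[BHV] B. Bekka, P. de la Harpe and A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008, Appendices A, B and G.

[Bo] A. Boyer, Semisimple Lie groups satisfy property RD, a short proof, *C. R. Math. Acad. Sci. Paris* 351 (2013), 335–338.

[CPS] I. Chatterji, Ch. Pittet and L. Saloff-Coste, Connected Lie groups and property RD, *Duke Math. J.* 137 (2007), 511–536. Our description of the proof follows the September 2004 version, arXiv:math/0409413.

[CZ] I. Chatterji and B. Zarka, The rapid decay property for pairs of discrete groups, arXiv:2412.07994.

[Ga] Ł. Garncarek, Property of rapid decay for extensions of compactly generated groups, arXiv:1305.4872.

[Gu] Y. Guivarc'h, Croissance polynomiale et périodes des fonctions harmoniques, *Bull. Soc. Math. France* 101 (1973), 333–379.

[HC] Harish-Chandra, Spherical functions on a semisimple Lie group I, *Amer. J. Math.* 80 (1958), 241–310.

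[He] C. Herz, Sur le phénomène de Kunze–Stein, *C. R. Acad. Sci. Paris Sér. A* 271 (1970), 491–493.

[Je] J. W. Jenkins, Growth of connected locally compact groups, *J. Funct. Anal.* 12 (1973), 113–127.

[Jo] P. Jolissaint, Rapidly decreasing functions in reduced C\*-algebras of groups, *Trans. Amer. Math. Soc.* 317 (1990), 167–196.

[JS] R. Ji and L. B. Schweitzer, Spectral invariance of smooth crossed products, and rapid decay locally compact groups, *K-Theory* 10 (1996), 283–305.

[Kn] A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.

[V1] N. Th. Varopoulos, Diffusion on Lie groups, *Canad. J. Math.* 46 (1994), 438–448.

[V2] N. Th. Varopoulos, Analysis on Lie groups, *Rev. Mat. Iberoamericana* 12 (1996), 791–917.

[V3] N. Th. Varopoulos, Distance distortion on Lie groups, in *Random Walks and Discrete Potential Theory (Cortona, 1997)*, Cambridge University Press, 1999, 320–357.
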